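\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite time blowup for the defocusing fractional Schr\"odinger equation with energy supercritical Hartree type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the defocusing equation
$$
i\partial_tu=(m^2-\Delta)^{\frac\alpha2}u+\Big(\frac{\psi(\cdot)}{|\cdot|^\gamma}*|u|^2\Big)u\quad\text{in }\R^{1+n},
$$
where $m\ge0$, $1<\alpha\le2$, $0<\gamma<n$ and $0\le\psi\in L^\infty$. For $\gamma<2\alpha$ it is known to be globally well-posed in the energy space, whatever $\psi$ is. We prove that global regularity fails in the whole energy supercritical range $2\alpha<\gamma<n$: for every $k$ there are a bounded $\psi\ge0$ and an initial datum in $H^k$ whose solution blows up in finite time. The datum can be taken small in any Sobolev space below the scaling. The singularity is produced by an infinite chain of wave packets, in which each generation accelerates the following ones.
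\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{main}
i\partial_tu=D_m^\alpha u+(W*|u|^2)u\quad\text{in }\R^{1+n},\qquad u(0)=\varphi,\qquad W(x)=\frac{\psi(x)}{|x|^\gamma},
\end{equation}
where $D_m=(m^2-\Delta)^{1/2}$, $m\ge0$, $1<\alpha\le2$, $0<\gamma<n$, and $\psi$ is even, bounded and nonnegative. For $\alpha=2$ this is the defocusing Hartree equation. For $\alpha<2$ it is the defocusing case of the equation studied by Cho, Hajaiej, Hwang and Ozawa \cite{chho}.

If $m=0$, the rescaling $u\mapsto a^{(n-\gamma+\alpha)/2}u(a^\alpha t,ax)$ preserves the form of \eqref{main}, the norm $\|\psi\|_{L^\infty}$, and the norm of $\dot H^{s_c}$, where $s_c=\frac{\gamma-\alpha}2$. Regular solutions conserve the mass $\|u\|_{L^2}^2$ and the energy
$$
E(u)=\frac12\|D_m^{\alpha/2}u\|_{L^2}^2+\frac14\iint W(x-y)|u(x)|^2|u(y)|^2\,dx\,dy .
$$
Both terms of $E$ are nonnegative, so $u$ stays bounded in $H^{\alpha/2}$. This bound lies above the scaling if $\gamma<2\alpha$, and below it in the energy supercritical case $\gamma>2\alpha$.

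For $\gamma<2\alpha$ and every bounded $\psi\ge0$, global well-posedness in $H^{\alpha/2}$ is Theorem 4.3 of \cite{chho}. For $\gamma\ge2\alpha$, Theorem 4.5 there gives global solutions for data small in $H^s$, $s>s_c$. When $\alpha=2$, the theory of Ginibre and Velo \cite{gv} (see also \cite{caz}) gives global solutions in $H^1$ for all even $0\le W\in L^p$ with $p\ge1$, $p>n/4$, and Miao, Xu and Zhao \cite{mxz} treated $W=|x|^{-4}$. The remaining question is whether large solutions stay regular when $\gamma>2\alpha$.

Our purpose is to answer this question in the negative for the class \eqref{main}, for all $1<\alpha\le2$, $m\ge0$ and $2\alpha<\gamma<n$. The range includes $n=3$ when $\alpha<3/2$. Thus the exponent $2\alpha$ in \cite{chho} and the exponent $n/4$ in \cite{gv} are the true thresholds for global regularity. To our knowledge this is the first example of finite time blowup for a Hartree equation with a nonnegative kernel.

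Defocusing blowup is known for some local nonlinearities with $\alpha=2$. Tao \cite{tao} obtained it in the whole supercritical range for a specially designed system with many components and a smooth force. For the scalar power nonlinearity it was proved for particular dimensions and powers by Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs}, and recently in \cite{bcgs} and, on a torus, in \cite{oai}. All of these works start from a self-similar or discretely self-similar profile. The closest to ours is \cite{tao}, since we also design the nonlinearity. Our equation, however, is scalar and unforced, and the only freedom is the function $\psi$.

We construct the solution backward from the singular time. At that time it is essentially a sum of wave packets. The packets of generation $j$ have frequency $N_j=K^j$ and mass $N_j^{-\mu}$, where
$$
\alpha<\mu<\gamma-\alpha .
$$
By the first inequality, generation $j$ has much more energy than all finer generations together. It can therefore slow them down by a factor $K$ while hardly changing its own motion. For this it must create a potential of size about $N_j^\alpha$ at a distance about $N_j^{-1}$, and by the second inequality the bound $W\lesssim|x|^{-\gamma}$ allows that. Such a $\mu$ exists exactly when $\gamma>2\alpha$. Each generation is slowed down many times, until its frequency is a small power of the original one, and so the solution becomes regular. In the forward direction of time this is an accelerator with infinitely many stages and a finite running time.

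Several ideas come from earlier work. Energy transfer through generations of modes appears in \cite{ckstt} and \cite{taons}, and particles reaching infinite speed in finite time in \cite{mm}. Potentials designed to produce growth in a linear equation are used in \cite{fr}. The wave packet calculus goes back to \cite{hag}, and to \cite{appp,car} for Hartree equations with a smooth kernel. Solving backward and passing to a limit is the method of \cite{merle}.

In Section 2 we state the result and fix the parameters. In Section 3 we construct a classical particle system, and in Section 4 we realize its forces by one nonnegative kernel. In Section 5 we attach wave packets to the particles. Their centers need not be stable, so we correct the trajectories at every stage by a fixed point argument. In Section 6 we estimate the remainder, using a discrete symmetry which makes its smooth part vanish to high order at the blowup point. The proof is completed in Section 7.

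We close with some notation. We write $B_R=\{|x|\le R\}$, $\|\cdot\|_p=\|\cdot\|_{L^p}$, and
$$
\omega(\xi)=|\xi|^\alpha,\qquad \omega_m(\xi)=(m^2+|\xi|^2)^{\alpha/2},\qquad v=\nabla\omega .
$$
The space $\Sigma^\kappa$ has the norm $\sum_{|\beta|+|\beta'|\le\kappa}\|y^\beta\partial^{\beta'}f\|_2$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The symbols $\lesssim$, $\gtrsim$, $\sim$ and $O(\cdot)$ hide constants $C$ whose dependence is specified in Section 2.

\section{Finite time blowup}

If $\psi$ has compact support, then $W\in L^1$. For $k>n/2$ the space $H^k$ is an algebra, so \eqref{main} has a maximal solution $u\in C([0,T^*);H^k)$, which is unique in $L^\infty_{loc}H^k$.

\begin{theorem}\label{thm}
Let $1<\alpha\le2$, $2\alpha<\gamma<n$ and $m\ge0$. Let $k>n$ be an integer, $0\le s<s_c$ and $\delta>0$. Then there exist an even function $\psi\in C(\R^n)\cap C^\infty(\R^n\setminus\{0\})$ and $\varphi\in H^k$ with
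$$
0\le\psi\le\delta,\qquad\operatorname{supp}\psi\subset B_\delta,\qquad\|\varphi\|_{H^s}\le\delta,
$$
such that the solution of \eqref{main} has $T^*\le\delta$. Moreover, for some $\epsilon>0$,
$$
\|u(t)\|_{\dot H^{s_c}}\gtrsim(T^*-t)^{-\epsilon}\qquad(0\le t<T^*).
$$
\end{theorem}

Choosing $2\alpha<\gamma<n/p$, we get the following.

\begin{corollary}
Let $1<\alpha\le2$, $m\ge0$ and $1\le p<\frac n{2\alpha}$. For every $k$ there is an even, nonnegative, compactly supported $W$, arbitrarily small in $L^p$, for which some $H^k$ solution of \eqref{main} blows up in finite time.
\end{corollary}

\begin{remark}\rm
The function $\psi$ is not radial and it depends on $k$. We do not obtain $C^\infty$ data. The theorem does not decide the case $\psi=1$ or the endpoint $\gamma=2\alpha$. It does show that a proof of global regularity in $H^k$ for $\psi=1$, $\gamma>2\alpha$, would have to use more than the sign and the size of the kernel.
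\end{remark}

The proof occupies the rest of the paper. Note that $n\ge3$. Until the end of Section 7 the singular time is $t=0$ and we solve for $t>0$.

\subsection{Parameters}

Fix $\mu$ with $\max(\alpha,2s)<\mu<\gamma-\alpha$, and put
$$
\nu=n-\alpha-\mu>0,\qquad\Lambda=\frac{n+4}\nu,\qquad\theta=\frac1{20n},\qquad\delta_0=\min\Big(1,\frac\nu4\Big).
$$
Take an integer $A$, large in terms of $n,k,\delta_0$ only, and set $\sigma=100nA$, $q=2\sigma+1$. Next choose $c>0$ and an integer $\kappa$ with
\begin{equation}\label{par}
c(\Lambda+2)\sigma\le\tfrac12\min(\alpha-1,\gamma-\alpha-\mu),\qquad\kappa\ge\sigma+2+10(2\sigma+5)/c .
\end{equation}
Then choose $K$ large, and finally $j_0$ large. We first work with finitely many generations $j_0\le j\le J$. Constants $C$ may depend on $m$ and on all parameters up to $K$, but not on $j_0$, $j$, $J$ or the shifts $\zeta$ introduced below. We write $o(1)$ for quantities which tend to zero uniformly as $j_0\to\infty$.

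The scales of frequency, action, length, packet width, time and mass are
$$
N_j=K^j,\quad L_j=N_j^c,\quad Z_j=\frac{L_j}{N_j},\quad\ell_j=\frac{L_j^{1/2}}{N_j},\quad T_j=\frac{L_j}{N_j^\alpha},\quad M_j=N_j^{-\mu}.
$$
We also put $\eps_j=L_j^{-1/4}$ and $\varrho_j=L_j^{1/10}$. Note that $T_j\le N_j^{-1}$, and that every power of $j$ is negligible against every positive power of $L_j$. For integers $a$ let
$$
[a]=\lfloor a/3\rfloor,\qquad z_a=\lambda^{-a},\qquad\lambda^3=K^{1-(\Lambda+2)c}.
$$
Then $z_{3j}=L_j^{\Lambda+1}Z_j$, so $Z_{[a]}=o(z_a)$. Since $K$ is large, $\lambda$ is large in terms of $q$.

\subsection{Symmetry}

Let $G$ be the group generated by the rotation $g_0$ of angle $2\pi/q$ in the $(x_1,x_3)$-plane, and let $\mathsf e$ be its character with $\mathsf e(g_0)=e^{2\pi i\sigma/q}$. We call $f$ \emph{symmetric} if $f\circ g=\mathsf e(g)f$ for all $g\in G$. The function $\mathcal Sf=\sum_g\overline{\mathsf e(g)}f\circ g$ is always symmetric.

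\begin{lemma}\label{hardy}
Let $0<R\le1$, and let $f\in H^\sigma$ be symmetric or supported in $B_R$. Then for $|\beta|\le\sigma$
$$
\|\partial^\beta f\|_{L^2(B_R)}\lesssim R^{\sigma-|\beta|}\|f\|_{H^\sigma},\qquad\|f\|_{L^\infty(B_R)}\lesssim R^{\sigma-n/2}\|f\|_{H^\sigma}.
$$
\end{lemma}

\begin{proof}
By scaling and Sobolev embedding it suffices to prove $\|f\|_{H^\sigma(B_1)}\lesssim\|\nabla^\sigma f\|_{L^2(B_1)}$. For $f$ supported in $B_1$ this is Poincar\'e's inequality. In general it holds for $f-P$, where $P$ is some polynomial of degree less than $\sigma$. A monomial $(x_1+ix_3)^r(x_1-ix_3)^{r'}$ is symmetric only if $r-r'\equiv\sigma$ modulo $q$, and then $r+r'\ge\sigma$. Hence $\mathcal SP=0$, and for symmetric $f$ we have $f=q^{-1}\mathcal S(f-P)$.
\end{proof}

\section{Construction I: trajectories}

Let $t_j=\sum_{l\ge j}T_l$ and $I_j=[t_{j+1},t_j]$. As time increases we pass through the steps $I_J,I_{J-1},\dots,I_{j_0}$. The packets are labeled by $3j_0\le a\le3J+2$, and packet $a$ has mass $M_{[a]}$. In the step $I_j$ we call it
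\begin{center}
\emph{waiting} if $[a]<j$,\qquad\emph{driving} if $[a]=j$,\qquad\emph{carried} if $j<[a]\le4Aj$.
\end{center}
These $O(j)$ packets are \emph{present}; the others have been discarded. Driving and carried packets are called \emph{active}. The \emph{scale} of a present packet is $\iota=\iota_a=\min([a],j)$.

Fix a small $\varsigma>0$ depending only on $\alpha$, and define $\Pi$ by $(\Pi/2)^{\alpha-1}=8$. Put
$$
e_*=\cos\tfrac\pi{2q}\,e_1+\sin\tfrac\pi{2q}\,e_3,\qquad p_a^0=e_1+\varsigma(a-3[a]+1)e_2,\qquad p_a^*=\Pi\beta_ae_1,\quad\beta_a=1-\tfrac1a .
$$
A waiting packet moves freely, with momentum and position
$$
P_a=N_{[a]}p_a^0,\qquad X_a=z_ae_*+t\,v(P_a).
$$
At the beginning $t_{j+1}$ of the step $I_j$, each packet which is active in that step is shifted:
\begin{equation}\label{shift}
(X_a,P_a)\mapsto(X_a+\ell_j\zeta'_{a,j},\,P_a+\ell_j^{-1}\zeta''_{a,j}).
\end{equation}
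For now $\zeta_{a,j}=(\zeta'_{a,j},\zeta''_{a,j})$ is an arbitrary point of the closed unit ball of $\R^{2n}$, and $\zeta$ denotes the collection of all of them.

Within $I_j$ we write $t=t_{j+1}+T_j\tau$, $X_a=Z_jx_a$, $P_a=N_jp_a$, and a dot means $d/d\tau$. In these variables the shifts have size at most $L_j^{-1/2}$. Fix $0\le\phi\in C_c^\infty(\frac13,\frac23)$ with integral one and put $\Phi(\tau)=\int_0^\tau\phi$. Fix also $0\le\vartheta\in C_c^\infty(\frac1{10},\frac9{10})$ with $\vartheta=1$ on $[\frac14,\frac34]$.

For a carried packet $a$ and a driving packet $b$ let
$$
x_{ab}=x_a-x_b,\qquad v_{ab}=v(p_a)-v(p_b),\qquad F_a=\phi(\tau)\,(p_a^*-p_a(0)).
$$
Let $b_1,b_2,b_3$ be the driving packets, and let $v^\perp$ be the component of $v_{ab_1}$ orthogonal to $v_{ab_2}$. Define
$$
F'_{ab_2}=\frac{F_a\cdot v_{ab_1}}{|v^\perp|^2}\,v^\perp,\qquad F'_{ab_1}=F_a-F'_{ab_2},\qquad F'_{ab_3}=0 .
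$$
Then $\sum_bF'_{ab}=F_a$ and $F'_{ab}\cdot v_{ab}=0$. The active packets move by $\dot x=v(p)$ and
\begin{equation}\label{ode}
\dot p_a=\sum_bF_{ab},\qquad\dot p_b=-\sum_a\frac{M_{[a]}}{M_j}F_{ab},\qquad F_{ab}=F'_{ab}-\frac{\eps_j\dot\vartheta}{v_{ab}\cdot e_1}\,e_1 .
\end{equation}
The small last term will make the kernel nonnegative.

\begin{lemma}\label{classical}
In every step, \eqref{ode} has a solution on $0\le\tau\le1$ which depends continuously on $\zeta$. The momenta and each of their derivatives are bounded, and
\begin{equation}\label{mom}
|p_b-p_b^0|\le\varsigma^2,\qquad p_a=(1-\Phi)p_a(0)+\Phi p_a^*+O(\eps_j),\qquad v_{ab}\cdot e_1\ge1 .
\end{equation}
For $b\ne b'$, the component of $v_{ab}$ orthogonal to $v_{ab'}$ has length at least $\varsigma/2$.
\end{lemma}

\begin{proof}
We use induction over the steps. By the previous step, $|p_a(0)-Kp_a^0|\le2K\varsigma^2$ if $[a]=j+1$, and $p_a(0)=Kp_a^*+O(\eps_j)$ if $[a]\ge j+2$. So $p_a(0)$ and $p_a^*$ lie well inside the convex set
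$$
\mathcal C=\{p:\ |p|\le2K\Pi,\ \ p_1\ge\Pi/2,\ \ |p-p_1e_1|\le5\varsigma p_1\}.
$$
Suppose that $p_a\in\mathcal C$ and $|p_b-p_b^0|\le\varsigma^2$ up to some time. By the choice of $\Pi$, we have $v_{ab}\cdot e_1\ge1$, and the angle between $v_{ab}$ and $e_1$ is at most a constant times $\varsigma$. Also $v_{ab}-v_{ab'}$ equals $\alpha\varsigma(b'-b)e_2$ up to a constant times $\varsigma^2$. These two constants depend only on $\alpha$, so the last assertion follows. The formula for $p_a$ follows from \eqref{ode}, and it keeps $p_a$ inside $\mathcal C$.

Furthermore $|F'_{ab}|\le C_1K^\alpha\phi$, where $C_1$ depends only on $\alpha$. Therefore
$$
|p_b-p_b^0|\le3C_1K^\alpha\sum_{r\ge1}K^{-\mu r}+O(\eps_j)\le\varsigma^2/2,
$$
because $\mu>\alpha$ and $K$ is large. This closes the continuity argument. Bounds on the derivatives follow by differentiating \eqref{ode}.
\end{proof}

Put $\varpi(\tau)=\Pi(K-(K-1)\Phi(\tau))$. By \eqref{mom}, a carried packet with $[a]\ge j+2$ satisfies
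\begin{equation}\label{old}
p_a=\beta_a\varpi(\tau)e_1+O(\eps_j).
\end{equation}
Define $S(t)$ by $S(0)=0$ and $S'=\alpha(N_j\varpi)^{\alpha-1}$ on $I_j$, for all $j\ge j_0$. Then $S\sim Z_j$ on $I_j$. Integrating the velocities and summing geometric series, we find for every present packet
\begin{align}
X_a(t)&=z_ae_*+O(Z_\iota),\label{pos1}\\
X_a(t)&=\widehat X_a(t)+O(Z_{[a]}+\eps_jZ_j)\quad(t\le t_j),\qquad\widehat X_a=z_ae_*+\beta_a^{\alpha-1}S\,e_1 .\label{pos2}
\end{align}

The next lemma provides a lens which keeps the shape of a carried packet bounded over arbitrarily many steps.

\begin{lemma}\label{lens}
There is a smooth diagonal matrix $H(\tau)$, supported in $(\frac13,\frac23)$, with the following property. Let $\mathcal M_\beta$ be the time one map of
$$
\dot y=\omega''(\beta\varpi e_1)\eta,\qquad\dot\eta=-Hy,
$$
followed by $(y,\eta)\mapsto(K^{-1+c/2}y,K^{1-c/2}\eta)$. Then all integer powers of $\mathcal M_\beta$ are bounded, uniformly for $\beta$ near $1$.
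\end{lemma}

\begin{proof}
The matrix $\omega''(\beta\varpi e_1)$ is diagonal and positive, so the system splits into $2\times2$ blocks of determinant one. Take $\beta=1$, and in one block replace the entry of $H$ by $h$ times the Dirac mass at $\tau=\frac12$. The trace of the block is then
$$
K^{-1+c/2}(1-hd_2)+K^{1-c/2}(1-hd_1)
$$
with some $d_1,d_2>0$. It vanishes for a suitable $h$. Replacing the Dirac mass by a narrow bump, we keep the trace in $[-1,1]$ for all $\beta$ near $1$. Bounded real matrices with determinant one and trace in $[-1,1]$ have uniformly bounded powers.
\end{proof}

\section{Construction II: the kernel}

Fix a step $I_j$ and a pair $a$ (carried), $b$ (driving). Since $v_{ab}\cdot e_1\ge1$, a point $x$ has at most one representation $x=x_{ab}(\tau)+y$ with $0\le\tau\le1$ and $y\perp e_1$. Set
$$
w_{ab}(x)=\chi(L_j^{1/3}y)\Big(\eps_j\vartheta(\tau)-F'_{ab}(\tau)\cdot y+\tfrac12B_{ab}(\tau)y\cdot y\Big),
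$$
and $w_{ab}(x)=0$ if there is no such representation. Here the $B_{ab}$ are symmetric matrices with $B_{ab}v_{ab}=0$, supported in $[\frac13,\frac23]$.

On the curve we have $\nabla\tau=e_1/(v_{ab}\cdot e_1)$, and the differential of $y$ is the projection onto $e_1^\perp$ along $v_{ab}$. Since $F'_{ab}\perp v_{ab}$, this gives
\begin{equation}\label{grad}
\nabla w_{ab}(x_{ab})=-F_{ab},\qquad\nabla^2w_{ab}(x_{ab})=B_{ab}+H'_{ab}+O(\eps_j).
\end{equation}
The matrix $H'_{ab}$ comes from the term with $F'_{ab}$ and is supported in $[\frac13,\frac23]$.

A quadratic form which vanishes on three distinct hyperplanes is zero. By duality, every symmetric matrix is therefore a sum $\sum_bB_{ab}$ with $B_{ab}v_{ab}=0$. We take the solution of least norm of $\sum_bB_{ab}=H-\sum_bH'_{ab}$. By Lemma \ref{classical} it is smooth, with bounded derivatives, and continuous in $\zeta$. Thus
\begin{equation}\label{hess}
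\sum_b\nabla^2w_{ab}(x_{ab})=H+O(\eps_j).
\end{equation}

The function $w_{ab}$ is smooth. It is nonnegative, because $\vartheta=1$ where $F'_{ab}$ or $B_{ab}$ is nonzero, and $L_j^{-1/3}=o(\eps_j)$. We have $|\partial^\beta w_{ab}|\le C_\beta\eps_jL_j^{|\beta|/3}$ everywhere, and $|\partial^\beta w_{ab}|\le C_\beta$ within distance $6L_j^{-2/5}$ of the curve.

Define
$$
W_j(x)=N_j^{\alpha+\mu}\sum_{a,b}\sum_{g\in G}\sum_\pm w_{ab}(\pm gx/Z_j),\qquad W=\sum_{j_0\le j\le J}W_j ,
$$
and write $W_{\le h}$, $W_{>h}$ for partial sums. Each $W_j$ is nonnegative, even and $G$-invariant. Its support has measure $O(Z_j^n)$ and lies in $\{z_{3j+2}/2\le|x|\le2z_{3j}\}$. Hence
\begin{equation}\label{Wb}
|\partial^\beta W_j|\le C_\beta N_j^{\alpha+\mu}\big(L_j^{1/3}/Z_j\big)^{|\beta|},\qquad\|W_j\|_1+N_j^{-1}\|\nabla W_j\|_1\lesssim N_j^{-\nu}L_j^n\le N_j^{-\nu/2}.
\end{equation}
In particular $\sum_j|\widehat{W_j}(\xi)|\lesssim(1+|\xi|)^{-\delta_0}$. So every partial sum $W'$ of the $W_j$ satisfies
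\begin{equation}\label{smooth}
\|W'\|_1\le1,\qquad\|W'*f\|_{H^{k+\delta_0}}\lesssim\|f\|_{H^k}.
\end{equation}

The kernels much finer than a packet act weakly on it. Indeed $T_hM_h\ell_h^{-n}=L_h^{1-n/2}N_h^\nu$, so \eqref{Wb} and the choice of $\Lambda$ give
\begin{equation}\label{fine}
T_hM_h\ell_h^{-n}\|W_{>(1+c\Lambda)h}\|_1\lesssim L_h^{1+n/2}\sum_{l>(1+c\Lambda)h}(N_h/N_l)^{\nu/2}\lesssim L_h^{-1}.
\end{equation}
The remaining kernels are supported far from the origin on the scale $Z_h$:
\begin{equation}\label{window}
z_{3l}\ge L_hZ_h\qquad\text{if }l\le(1+c\Lambda)h .
\end{equation}

We now check that these kernels act only between the intended pairs. For $t\in I_j$ and a present packet $a$, let $\Omega_a$ be the ball with center $X_a(t)$ and radius $4\varrho_\iota\ell_\iota=4L_\iota^{-2/5}Z_\iota$.

\begin{lemma}\label{sep}
Let $t\in I_j$.

$(1)$ The balls $g\Omega_a$ are pairwise disjoint. If $a$ is waiting, the distance from $\Omega_a$ to every other ball is at least $z_a/q$, while $W_{>[a]}$ is supported in $B_{2z_a/\lambda}$.

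$(2)$ Let $\theta j<l\le(1+c\Lambda)j$, and let $x\in\Omega_{a'}$, $x'\in g'\Omega_{b'}$ be points of two different balls. If a term $w_{ab}(\pm g(x-x')/Z_l)$ of $W_l(x-x')$ is nonzero, then $l=j$, $g=g'=1$, and $(a',b',\pm)$ is $(a,b,+)$ or $(b,a,-)$.
\end{lemma}

\begin{proof}
(1) For waiting $a$ the claim follows from \eqref{pos1}, since $\lambda$ is large. The points $\widehat X_a$ lie in the sector $\mathcal K$ spanned by $e_1$ and $e_*$, and the sectors $g\mathcal K$ meet only at $0$. For different active packets we have $|z_a-z_{a'}|\sim z_a+z_{a'}$ and $|\beta_a-\beta_{a'}|\gtrsim j^{-2}$. So \eqref{pos2} gives, for active packets with $(g,a')\ne(1,a)$,
\begin{equation}\label{dist}
|gX_{a'}(t)-X_a(t)|\gtrsim z_a+z_{a'}+j^{-2}Z_j .
\end{equation}
This is much larger than the radii.

(2) Let $h=\min(j,l)$. All labels involved are $O(h)$. There is a time $t'\in I_l$, whose rescaled value lies in $[\frac1{10},\frac9{10}]$, such that
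$$
\pm g(x-x')=X_a(t')-X_b(t')+O(L_l^{-1/3}Z_l).
$$
By \eqref{pos1} the right side lies within $2z_b/\lambda$ of $-z_be_*$. By \eqref{window} we have $Z_j=o(z_b)$.

Put $b''=\min(a',b')$. If $a'=b'$, then $|x-x'|=2\sin(\pi r/q)z_{b''}+o(z_{b''}+z_b)$ for some $0<r<q$. This is impossible, because $z_b/z_{b''}$ is a power of the large number $\lambda$, and $2\sin(\pi r/q)\ne1$ for odd $q$. So $a'\ne b'$, and comparing lengths gives $b''=b$. Since $q$ is odd, the $2q$ directions $\pm ge_*$ are distinct. Comparing directions, either $b'=b$, the sign is $+$ and $gg'=1$, or $a'=b$, the sign is $-$ and $g=1$.

Let $a''>b$ be the other one of $a',b'$, and let $g''=g$ in the first case and $g''=g'$ in the second. Then
\begin{equation}\label{rel}
g''X_{a''}(t)-X_b(t)=X_a(t')-X_b(t')+O(L_h^{-1/3}Z_h).
\end{equation}
It remains to prove that $(g'',a'')=(1,a)$ and $l=j$.

\textbf{Case 1:} $(g'',a'')=(1,a)$. Consider $\Delta=(X_a-X_b)\cdot e_1$. Up to time $t_h$, the shifts change $\Delta$ by $O(\ell_h)$ in total. Before $I_l$ the function $\Delta$ increases, because $b$ is waiting and $a$ is faster. In $I_l$ its derivative is at least $N_l^{\alpha-1}$.

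In a later step $I_r$, $j\le r<l$, packet $a$ satisfies \eqref{old}, while $p_b\cdot e_1\le\beta_b\varpi+O(\eps_r)$ by \eqref{mom}. Since $v(p)\cdot e_1\le\alpha p_1^{\alpha-1}$ and $\beta_a-\beta_b\gtrsim h^{-2}$, the derivative of $\Delta$ there is $\gtrsim h^{-2}N_r^{\alpha-1}$. So if $l\ne j$, then $|\Delta(t)-\Delta(t')|\gtrsim h^{-2}Z_h$. This contradicts \eqref{rel}, and hence $l=j$.

\textbf{Case 2:} $(g'',a'')\ne(1,a)$. By \eqref{pos1} and \eqref{rel} we have $z_a+z_{a''}\lesssim Z_h$, and so $Z_{[a]}+Z_{[a'']}\lesssim L_h^{-1}Z_h$. Now \eqref{pos2} turns \eqref{rel} into
\begin{equation}\label{rel2}
g''\widehat X_{a''}(t)-\widehat X_a(t')=X_b(t)-X_b(t')+O(\eps_hZ_h).
\end{equation}

Suppose first that $Z_l\ge L_h^{-1/8}Z_h$. The left side of \eqref{rel2} is orthogonal to $e_2$. The coordinate $X_b\cdot e_2$ increases at a rate $\sim N_l^{\alpha-1}$ until time $t_l$, and from then until $t_h$ it can decrease only by $O(\eps_hZ_h)$. Hence $l=j$ and $|t-t'|\lesssim\eps_jT_j$. Then \eqref{rel} gives $|g''X_{a''}(t)-X_a(t)|\lesssim\eps_jZ_j$, which contradicts \eqref{dist}.

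Suppose next that $Z_l<L_h^{-1/8}Z_h$, so that $h=j$. Applying \eqref{pos2} also to $b$, we obtain
$$
g''\big(z_{a''}e_*+\beta_{a''}^{\alpha-1}S(t)e_1\big)=z_ae_*+\beta_b^{\alpha-1}S(t)e_1+O(L_j^{-1/8}Z_j).
$$
The vector in parentheses and the main term on the right lie in $\mathcal K$ and have length $\gtrsim Z_j$. Thus $g''=1$. Comparing the coefficients of $e_1$ in the basis $e_1,e_*$ gives $|\beta_{a''}-\beta_b|\lesssim L_j^{-1/8}$, which is false. So Case 2 does not occur.
\end{proof}

By \eqref{window}, a kernel $W_l$ with $l\le(1+c\Lambda)\iota_a$ does not connect two points of $\Omega_a$. Lemma \ref{sep} therefore has the following consequence. If $\rho$ is supported in the union of all the balls, and $\rho_\iota$ is its restriction to the balls of scale $\iota=\iota_a$, then
\begin{equation}\label{onlyfine}
W_{>\iota}*\rho=W_{>(1+c\Lambda)\iota}*\rho_\iota\qquad\text{on }\Omega_a .
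\end{equation}

\section{Construction III: wave packets}

\subsection{The profile equations}

For $t\in I_j$ we define the approximate solution $U$ by
$$
\mathcal U_af(x)=\ell_\iota^{-n/2}e^{i\Theta_a+iP_a\cdot(x-X_a)}f\Big(\frac{x-X_a}{\ell_\iota}\Big),\quad u_a=M_{[a]}^{1/2}\,\mathcal U_a\big(\chi(\cdot/\varrho_\iota)f_a\big),\quad U=\sum_a\mathcal Su_a ,
$$
where the sum runs over the present packets. At time $t_{J+1}$, before the first shifts, we take $\Theta_a=0$ and $f_a=f^0$. Here $f^0\in C_c^\infty(B_1)$ is a fixed real even function with $\|f^0\|_2=1$.

Let $u$ be the exact solution of the equation in \eqref{main}, with the kernel $W$ of Section 4 and this initial value of $U$. Since $J$ is finite, $W\in C_c^\infty$. So $u$ is global, symmetric and in every $H^r$, and $\|u\|_2\le1$. Put
$$
V_a'=W_{\le\iota}*|u|^2,\qquad V_a''=W_{>\iota}*|U|^2 .
$$
It is important that $V_a'$ contains the exact solution. The coarse kernels then produce no large linear term in the equation for the remainder.

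Let $\partial_t\Theta_a=P_a\cdot v(P_a)-\omega_m(P_a)-V_a'(X_a)$. A direct computation gives
$$
T_\iota(i\partial_t-D_m^\alpha-V_a'-V_a'')\,\mathcal U_af=\mathcal U_a\big(iT_\iota\partial_t-\mathcal P_a(-i\nabla)-\mathcal Q_a(y)-T_\iota V_a''(X_a+\ell_\iota y)\big)f,
$$
where
\begin{align*}
\mathcal P_a(\eta)&=T_\iota\big(\omega_m(P_a+\eta/\ell_\iota)-\omega_m(P_a)-v(P_a)\cdot\eta/\ell_\iota\big),\\
\mathcal Q_a(y)&=T_\iota\big(V_a'(X_a+\ell_\iota y)-V_a'(X_a)+\ell_\iota\,\partial_tP_a\cdot y\big).
\end{align*}

We compare these functions with quadratic forms given by the following pairs $(\mathsf G_a,\mathsf H_a)$:
\begin{center}
\begin{tabular}{ll}
$(\omega''(p_a^0),\,0)$ & if $a$ is waiting,\\[2pt]
$\big(\omega''(p_a),\,\sum_{a'}\frac{M_{[a']}}{M_j}\nabla^2w_{a'a}(x_{a'a})\big)$ & if $a$ is driving,\\[2pt]
$(\omega''(p_a),\,H)$ & if $[a]=j+1$,\\[2pt]
$(\omega''(\beta_a\varpi e_1),\,H)$ & if $[a]\ge j+2$.
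\end{tabular}
\end{center}
With $\tilde\chi=\chi(\cdot/2\varrho_\iota)$, set
$$
E_a^0=\tilde\chi\,\big(\mathcal P_a-\tfrac12\mathsf G_a\eta\cdot\eta\big),\quad E_a^1=\tilde\chi\,\big(\mathcal Q_a-\tfrac12\mathsf H_ay\cdot y\big),\quad E_a^2=\tilde\chi\,T_\iota V_a''(X_a+\ell_\iota y).
$$
The profiles are defined by
\begin{equation}\label{prof}
iT_\iota\partial_tf_a=\Big(-\tfrac12\nabla\cdot\mathsf G_a\nabla+\tfrac12\mathsf H_ay\cdot y+E_a^0(-i\nabla)+E_a^1(y)+E_a^2(y)\Big)f_a .
\end{equation}
At a junction $t_{j+1}$ the scale of each carried packet changes from $j+1$ to $j$, and then the shifts \eqref{shift} are made. We redefine $f_a$ so that $\mathcal U_af_a$ does not change.

The system \eqref{prof} is finite. Apart from the quadratic Hamiltonians, it contains only smooth compactly supported multipliers and a Hartree term with a smooth kernel. Hence it has a global Schwartz solution with $\|f_a\|_2=1$, which depends continuously on $\zeta$.

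\subsection{Choice of the shifts}

Let $\mathfrak m(f)=(\langle yf,f\rangle,\langle-i\nabla f,f\rangle)\in\R^{2n}$ be the center of a profile. The shift \eqref{shift} subtracts $\zeta_{a,j}$ from $\mathfrak m(f_a)$.

Let $\Psi(\zeta)_{a,j}$ be the nearest point of the closed unit ball to $\mathfrak m(f_a)$, evaluated at $t_{j+1}$ after the change of scale and before the shift. The map $\Psi$ is continuous on a finite product of closed balls. By Brouwer's theorem it has a fixed point, and from now on $\zeta$ is such a point. Thus, whenever the center before a shift lies in the unit ball, it equals $\zeta_{a,j}$, and the center after the shift is zero.

\subsection{Bounds for the profiles}

Let $\mathcal B_j=\{|x|\le N_j^{-\theta/2}\}$. It contains $B_{4z_{3h}}$ for every $h>\theta j$. Define the error $e_a$ by
$$
i\partial_tu_a=(D_m^\alpha+V_a'+V_a'')u_a+e_a .
$$

\begin{proposition}\label{packets}
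Suppose that, up to some time $t^*$,
\begin{equation}\label{hyp}
\|u(t)-U(t)\|_{L^2(\mathcal B_j)}\le2N_j^{-A}\qquad\text{for }t\in I_j .
\end{equation}
Then up to $t^*$, and also just after $t^*$ if it is a junction, all present packets satisfy
$$
\|f_a\|_{\Sigma^\kappa}\le C,\qquad\|e_a\|_{H^\sigma}\le N_\iota^{-\sigma}.
$$
At a junction $t_{j+1}$, the jump of $u_a$ is at most $N_j^{-\sigma}$ in $H^\sigma$, unless $a$ is discarded.
\end{proposition}

\begin{proof}
Let $\mathcal F_a(t)$ be the fundamental matrix of $T_\iota\partial_ty=\mathsf G_a\eta$, $T_\iota\partial_t\eta=-\mathsf H_ay$, composed with the changes of scale. The waiting period, the driving step and the first carried step contribute bounded factors. Each later complete step contributes $\mathcal M_{\beta_a}$. By Lemma \ref{lens}, $\mathcal F_a$ and its inverse are bounded.

Let $\Gamma_1,\dots,\Gamma_{2n}$ be the components of $\mathcal F_a(t)^{-1}(y,-i\nabla)$, and put
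$$
\|f\|_*^2=\sum_{r\le\kappa}\ \sum_{i_1,\dots,i_r}\|\Gamma_{i_1}\cdots\Gamma_{i_r}f\|_2^2 .
$$
This norm is uniformly equivalent to that of $\Sigma^\kappa$. It is conserved by the quadratic part of \eqref{prof} and by the changes of scale. We assume that $\|f_a\|_*$ is at most twice its initial value for all $a$, and improve this bound.

\textbf{Step 1: the perturbations.} Write $|E|_\kappa=\sum_{1\le|\beta|\le\kappa}\|\partial^\beta E\|_\infty$. Let $\mathfrak m_*$ be the largest $|\mathfrak m(f_b)|$ over the active packets. We claim that
\begin{equation}\label{pert}
|E_a^0|_\kappa+|E_a^1|_\kappa+\|E_a^2\|_{H^\kappa}\lesssim
\begin{cases}
L_j^{-1/10}+\mathfrak m_*&\text{if $a$ is active},\\
L_\iota^{-1/10}+T_\iota N_j^{1/4}&\text{if $a$ is waiting}.
\end{cases}
\end{equation}
If a function vanishes at $0$, the seminorm $|\cdot|_\kappa$ of its product with $\tilde\chi$ is controlled by its derivatives of orders $1,\dots,\kappa$ on $B_{4\varrho_\iota}$. So for $E_a^0$ and $E_a^1$ we only need to estimate derivatives on that ball.

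For $|\eta|\le4\varrho_\iota$ the frequency $P_a+\eta/\ell_\iota$ has size $\sim N_\iota$. Taylor's formula and \eqref{old} give
$$
|E_a^0|_\kappa\lesssim L_\iota^{-1/2}\varrho_\iota^2+\eps_\iota\varrho_\iota+L_\iota N_\iota^{-2}\lesssim L_\iota^{-1/10},
$$
where the third term accounts for $\omega_m-\omega$. By \eqref{onlyfine}, \eqref{fine} and the algebra property of $H^\kappa$, we have $\|E_a^2\|_{H^\kappa}\lesssim L_\iota^{-1}$.

For $E_a^1$, note from \eqref{Wb} that when $l\le\iota$, the derivatives in $y$ of $W_l(\cdot+\ell_\iota y)$ are $O(N_l^n)$. Since $\|u\|_2\le1$, the kernels with $l\le\theta j$ contribute $O(T_\iota N_j^{n\theta})$. For $\theta j<l\le\iota$, only the values of $u$ on $\mathcal B_j$ enter. By \eqref{hyp} we may replace $|u|^2$ by $|U|^2$, with an error $O(T_\iota N_j^{n-A})$. By Lemma \ref{sep}, $W_l*|U|^2$ vanishes on $\Omega_a$ unless $l=j$. This proves \eqref{pert} for waiting packets.

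For a carried packet, Lemma \ref{sep} shows that what remains of $\mathcal Q_a$ is, up to a constant,
$$
L_j\sum_b\int w_{ab}\big(x_{ab}+L_j^{-1/2}(y-y')\big)\,\big|\chi(y'/\varrho_j)f_b(y')\big|^2dy'+L_j^{1/2}\dot p_a\cdot y .
$$
The density in the integral has mass $1+O(L_j^{-1})$ and first moment $O(\mathfrak m_*+L_j^{-1})$. We expand $w_{ab}$ at $x_{ab}$. The terms of size $L_j^{1/2}$ in the gradient cancel, by \eqref{ode} and \eqref{grad}. By \eqref{hess} the gradient is then
$$
Hy+O\big(\mathfrak m_*+\eps_j\varrho_j+L_j^{-1/2}\varrho_j^2\big).
$$
The Hessian is $H+O(\eps_j)$, and the higher derivatives are $O(L_j^{-1/2})$. For a driving packet the computation is the same, with $y-y'$ reversed and with the summable weights $M_{[a']}/M_j$. Since $T_jN_j^{1/4}\le L_j^{-1/10}$, this proves \eqref{pert}.

\textbf{Step 2: the centers.} By \eqref{prof}, $|T_\iota\partial_t\mathfrak m(f_a)|$ is bounded by a constant times the sum of $|\mathfrak m(f_a)|$ and the left side of \eqref{pert}. All centers vanish initially. A packet waits for a time $O(T_{[a]})$, and $\sum_{j>[a]}T_jN_j^{1/4}\lesssim N_{[a]}^{-3/4}$. So its center is $O(L_{[a]}^{-1/10})$ while it waits.

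If the centers of the active packets vanish at the beginning of $I_j$, Gronwall's inequality gives $\mathfrak m_*\lesssim L_j^{-1/10}$ on $I_j$. At the next junction the centers to be shifted are therefore $o(1)$, and the shifts reset them to zero. By induction, in every step,
\begin{equation}\label{cent}
\mathfrak m_*+|\zeta_{a,j}|\lesssim L_j^{-1/10}.
\end{equation}

\textbf{Step 3: the norms.} The operators $E_a^0(-i\nabla)$ and $E_a^1$ are self-adjoint, and their commutators with products of the $\Gamma_i$ involve only derivatives of orders $1,\dots,\kappa$. The Sobolev product rule gives $\|E_a^2f\|_{\Sigma^\kappa}\lesssim\|E_a^2\|_{H^\kappa}\|f\|_{\Sigma^\kappa}$. So $T_\iota\partial_t\log\|f_a\|_*$ is bounded by a constant times the left side of \eqref{pert}. A shift multiplies $\|f_a\|_*$ by $1+O(|\zeta_{a,j}|)$. By \eqref{pert} and \eqref{cent}, the total increase of $\log\|f_a\|_*$ is
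$$
O\Big(\sum_{j\ge j_0}L_j^{-1/10}\Big)=o(1).
$$
This closes the argument.

\textbf{Step 4: the errors.} Write $\chi=\chi(\cdot/\varrho_\iota)$ and $\mathcal P'=\frac12\mathsf G_a\eta\cdot\eta+E_a^0$. On the support of $\chi$ the potentials in \eqref{prof} are the exact ones. Hence $e_a=-M_{[a]}^{1/2}T_\iota^{-1}\mathcal U_a\tilde e$, where
$$
\tilde e=\mathcal P_a(-i\nabla)(\chi-1)f_a+(\mathcal P_a-\mathcal P')(-i\nabla)f_a+(1-\chi)\mathcal P'(-i\nabla)f_a .
$$
Both symbols are $O(L_\iota(1+|\eta|)^2)$, and they agree for $|\eta|\le\varrho_\iota$. Also $\mathcal P'(-i\nabla)$ maps $\Sigma^\kappa$ to $\Sigma^{\kappa-2}$ with norm $O(L_\iota)$. By \eqref{par},
$$
\|\tilde e\|_{H^\sigma}\lesssim L_\iota\varrho_\iota^{\sigma+2-\kappa}\le L_\iota N_\iota^{-2\sigma-5}.
$$
Since $\mathcal U_a$ has norm $O(N_\iota^\sigma)$ on $H^\sigma$, the bound for $e_a$ follows. At a junction $\mathcal U_af_a$ does not change, so the jump of $u_a$ comes only from the tails $(1-\chi)f_a$. They obey the same bound.
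\end{proof}

\section{Estimates of the remainder}

The tails of the coarsest packets are not small on the scale of the current step. We place them in a smooth symmetric function $d$, which is very small near the origin by Lemma \ref{hardy}. The rest $r$ of the remainder is very small in $L^2$.

In the step $I_j$, call a packet \emph{deep} if $[a]\le\theta j$. Write $U=U^\flat+U^\sharp$, where $U^\flat$ is the sum over the deep packets. Since the balls are disjoint, $W*|U|^2=\sum_{h\le j}V_h$, where
$$
V_h=W_h*\sum_{\iota_a\ge h}|\mathcal Su_a|^2+W_{>h}*\sum_{\iota_a=h}|\mathcal Su_a|^2 .
$$
Define $d$ by $d(t_{J+1})=0$ and
\begin{gather}
i\partial_td=(D_m^\alpha+V^\flat)d+\sum_{a\ \rm deep}\mathcal S\big[(W_{>\iota}*\rho_d)u_a-e_a\big],\label{deq}\\
V^\flat=\sum_{h\le\theta j}V_h+W*\big(2\re(\overline{U^\flat}d)+|d|^2\big),\qquad\rho_d=2\re(\overline Ud)+|d|^2 .\notag
\end{gather}
This equation is locally well-posed in $H^\sigma$ and preserves symmetry. We take $d$ continuous at the junctions. Put
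$$
r=u-U-d,\qquad V=W*|u|^2,\qquad\rho_r=|u|^2-|U+d|^2 .
$$
We have $V-V_a'-V_a''=W_{>\iota}*(\rho_d+\rho_r)$. So between junctions
\begin{equation}\label{req}
i\partial_tr=(D_m^\alpha+V)r+Y,\qquad Y=Y_1+Y_2+Y_3,
\end{equation}
where
\begin{align*}
Y_1&=\Big(\sum_{h>\theta j}V_h+W*\big(2\re(\overline{U^\sharp}d)+\rho_r\big)\Big)d,\qquad Y_2=\sum_{a\ \rm deep}\mathcal S\big[(W_{>\iota}*\rho_r)u_a\big],\\
Y_3&=\sum_{a\ \rm not\ deep}\mathcal S\big[(W_{>\iota}*(\rho_d+\rho_r))u_a-e_a\big].
\end{align*}

\begin{proposition}\label{rem}
For $j_0\le j\le J$ and $t\in I_j$, the estimate \eqref{hyp} holds, and
$$
\|d\|_{H^\sigma}+\|r\|_{H^k}\lesssim N_j^{-3/4}.
$$
\end{proposition}

\begin{proof}
We assume that, up to some time,
\begin{equation}\label{boot}
\|d\|_{H^\sigma}\le1,\qquad\|r\|_{H^k}\le1,\qquad\|r\|_2\le N_j^{-A}\qquad(t\in I_j),
\end{equation}
and improve these bounds. By Lemma \ref{hardy}, $\theta\sigma=5A$, and interpolation,
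\begin{equation}\label{small}
\|d\|_{L^2(\mathcal B_j)}+\|d\|_{L^\infty(\mathcal B_j)}\le N_j^{-2A},\qquad\|r\|_\infty\lesssim N_j^{-A/2}.
\end{equation}
Hence \eqref{hyp} holds and Proposition \ref{packets} applies. In particular $\|u_a\|_\infty\le N_\iota^n$.

\textbf{Step 1: $d$ in $H^\sigma$.} For $F$ supported in $B_{8z_{3h}}$, put
$$
\|F\|_{(h)}=\max_{|\beta|\le\sigma}z_{3h}^{|\beta|}\|\partial^\beta F\|_\infty .
$$
If $f$ is symmetric or supported in $B_{16z_{3h}}$, Lemma \ref{hardy} and the Leibniz rule give
\begin{equation}\label{mult}
\|Ff\|_{H^\sigma}\lesssim\|F\|_{(h)}\|f\|_{H^\sigma}.
\end{equation}
By \eqref{par} we have $(z_{3h}N_h)^\sigma\le N_h^{1/2}$. In $V_h$ we put the derivatives on $W_h$ in the first term and on the density in the second. This gives
$$
\|u_a\|_{(\iota)}\le N_\iota^{2n},\qquad\|V_h\|_{(h)}\le N_h^{2n},\qquad\operatorname{supp}V_h\subset B_{4z_{3h}} .
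$$
By \eqref{mult} and the algebra property, $\|V^\flat d\|_{H^\sigma}\lesssim N_j^{2n\theta}$.

For deep $a$, Lemma \ref{sep}(1) allows us to replace $\rho_d$ in \eqref{deq} by
$$
2\re(\overline{u_a}d)+|\chi(\cdot/4z_{3\iota})d|^2 .
$$
This function has $H^\sigma$ norm $O(N_\iota^{2n})$, and its convolution with $W_{>\iota}$ is supported in $B_{10z_{3\iota}}$. A second use of \eqref{mult} bounds $(W_{>\iota}*\rho_d)u_a$ in $H^\sigma$ by $CN_\iota^{4n}$. Since $4n\theta=1/5$, we conclude that $\partial_t\|d\|_{H^\sigma}\le N_j^{1/4}$. Therefore
$$
\|d\|_{H^\sigma}\le\sum_{l\ge j}T_lN_l^{1/4}\lesssim N_j^{-3/4}.
$$

\textbf{Step 2: $r$ in $L^2$.} The functions $V_h$ with $h>\theta j$, and $U^\sharp$, are supported in $\mathcal B_j$. By \eqref{small}, the terms of $Y_1$ without $\rho_r$ are $O(N_j^{2n-2A})$ in $L^2$. Next,
$$
\rho_r=2\re(\overline{U^\sharp}r)+O(N_j^{n\theta}|r|).
$$
The second part contributes $O(N_j^{n\theta-A})$ to $Y_1$. For the first part we split the kernel. We have $\|W_{\le\theta j}*(\overline{U^\sharp}r)\|_\infty\lesssim N_j^{n\theta-A}$. The function $W_{>\theta j}*(\overline{U^\sharp}r)$ is $O(N_j^n)$ and supported in $\mathcal B_j$, so \eqref{small} applies to its product with $d$. By Lemma \ref{sep}(1), $U^\sharp$ does not enter $Y_2$. Altogether
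$$
\|Y_1\|_2+\|Y_2\|_2\lesssim N_j^{2n\theta-A}.
$$

In $Y_3$ we write $\rho_d+\rho_r=2\re(\overline UR)+|R|^2$ with $R=d+r$. Only the values of $R$ on $\mathcal B_j$ enter. By \eqref{onlyfine}, \eqref{fine} and \eqref{hyp},
$$
\big\|\big(W_{>\iota}*\re(\overline UR)\big)u_a\big\|_2\lesssim\|W_{>(1+c\Lambda)\iota}\|_1M_\iota\ell_\iota^{-n}N_j^{-A}\lesssim(T_\iota L_\iota)^{-1}N_j^{-A}.
$$
By \eqref{small}, the term with $|R|^2$ is $O(N_j^{n-3A/2})$. Also $\|e_a\|_2\le N_j^{-5A}$ if $a$ is not deep. Summing over the packets,
\begin{equation}\label{Y}
T_j\|Y\|_2\lesssim\Big(N_j^{-1/2}+\frac j{L_j}+\sum_{j_0\le h<j}\frac{T_j}{T_hL_h}\Big)N_j^{-A}=o(1)N_j^{-A}.
\end{equation}

At the junction $t_{j+1}$, the function $r$ absorbs the jumps of the $u_a$ and the discarded packets. A discarded packet has mass $M_{[a]}\le N_j^{-4A}$. So the jump of $r$ is $O(jN_j^{-2A})$ in $L^2$ and $O(jN_j^{k-2A})$ in $H^k$. Before the junction, $\|r\|_2\le K^{-A}N_j^{-A}$. Since $V$ is real, \eqref{req} and \eqref{Y} give $\|r\|_2\le\frac12N_j^{-A}$ on $I_j$.

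\textbf{Step 3: $r$ in $H^k$.} We have $\|U\|_{H^{k+1}}\lesssim N_j^{k+1}$ and $\|d\|_{H^{k+1}}\le1$. In $Y$, the function $r$ occurs only under a convolution. So \eqref{smooth} and the algebra property give $\|Y\|_{H^{k+\delta_0}}\le N_j^{3k+4}$. By \eqref{Y} we also have $\|Y\|_2\le N_j^{2-A}$. Since $A$ is large in terms of $k$ and $\delta_0$, interpolation yields $\|Y\|_{H^k}\le1$.

For $|\beta|\le k$, the product rule and interpolation give
$$
\|[\partial^\beta,V]r\|_2\lesssim\|V\|_{H^k}\|r\|_{H^{k-1}}\lesssim N_j^{2k}N_j^{-A/k}\le1 .
$$
Hence $\partial_t\|r\|_{H^k}\le C$. Adding the jumps, we find $\|r\|_{H^k}\lesssim N_j^{-1}$ on $I_j$.

All bounds in \eqref{boot} are now strictly improved, including just after the junctions. By continuity they hold on $[t_{J+1},t_{j_0}]$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We now indicate the dependence on $J$ by writing $W_j^J$, $W^J$ and $u^J$. By Propositions \ref{packets} and \ref{rem}, for $t\in I_j$ and $J\ge j$,
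\begin{equation}\label{final}
\|u^J(t)\|_{H^k}\lesssim N_j^k,\qquad\|u^J(t)\|_{L^2(B_{2z_{3j}})}\ge\|u_{3j}\|_2-2N_j^{-A}\ge\tfrac12M_j^{1/2}.
\end{equation}
No packet is waiting in the last step, so
\begin{equation}\label{data}
\|u^J(t_{j_0})\|_{H^s}\lesssim N_{j_0}^{s-\mu/2}+N_{j_0}^{-3/4}=o(1).
\end{equation}

By \eqref{Wb}, along a subsequence each $W_j^J$ converges in $C^\infty$ to some $W_j$. Then $W^J$ converges in $L^1$ to $W=\sum_{j\ge j_0}W_j$. This kernel is even, nonnegative, smooth away from $0$, and supported in $B_{2z_{3j_0}}$. Put $\psi=|x|^\gamma W$. By \eqref{Wb} and \eqref{par},
$$
|x|^\gamma W_j\lesssim z_{3j}^\gamma N_j^{\alpha+\mu}\le N_j^{-(\gamma-\alpha-\mu)/2}.
$$
So $\psi$ is continuous, with $\psi(0)=0$ and $\|\psi\|_\infty=o(1)$.

On compact subintervals of $(0,t_{j_0}]$, the functions $u^J$ are bounded in $H^k$ and $\partial_tu^J$ are bounded in $H^{k-2}$. Along a further subsequence, $u^J$ converges to some $u$, weakly in $H^k$ at each time and locally uniformly in $(t,x)$. The kernels have a common compact support, so the nonlinear term passes to the limit. Thus $u\in L^\infty_{loc}((0,t_{j_0}];H^k)$ solves the equation with kernel $W$ and satisfies \eqref{final} and \eqref{data}. By uniqueness it is continuous in $H^k$.

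Since $0<s_c<n/2$, the H\"older and Sobolev inequalities give $\|f\|_{L^2(B_R)}\lesssim R^{s_c}\|f\|_{\dot H^{s_c}}$. For $t\in I_j$ we have $t\gtrsim N_j^{-\alpha}$. Therefore \eqref{final} and \eqref{par} imply
$$
\|u(t)\|_{\dot H^{s_c}}\gtrsim N_j^{-\mu/2}z_{3j}^{-s_c}\ge N_j^{(\gamma-\alpha-\mu)/4}\gtrsim t^{-\epsilon},\qquad\epsilon=\frac{\gamma-\alpha-\mu}{4\alpha}.
$$

Finally, $\overline u(t_{j_0}-t)$ solves \eqref{main} with $\varphi=\overline u(t_{j_0})\in H^k$, and it blows up at $T^*=t_{j_0}$ at the stated rate. For large $j_0$, the quantities $T^*$, $\|\varphi\|_{H^s}$, $\|\psi\|_\infty$ and $2z_{3j_0}$ are all at most $\delta$. This proves Theorem \ref{thm}.\qed

\begin{thebibliography}{99}

\bibitem{appp} A. Athanassoulis, T. Paul, F. Pezzotti and M. Pulvirenti, \emph{Semiclassical propagation of coherent states for the Hartree equation}, Ann. Henri Poincar\'e 12 (2011).

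\bibitem{bcgs} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, arXiv:2609.23685.

\bibitem{car} R. Carles, \emph{Interaction of coherent states for Hartree equations}, Arch. Ration. Mech. Anal. 204 (2012).

\bibitem{caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{chho} Y. Cho, H. Hajaiej, G. Hwang and T. Ozawa, \emph{On the Cauchy problem of fractional Schr\"odinger equation with Hartree type nonlinearity}, Funkcial. Ekvac. 56 (2013). Theorem numbers refer to the arXiv version of September 2012.

\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).

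\bibitem{fr} E. Faou and P. Rapha\"el, \emph{On weakly turbulent solutions to the perturbed linear harmonic oscillator}, arXiv:2006.08206.

\bibitem{gv} J. Ginibre and G. Velo, \emph{On a class of non linear Schr\"odinger equations with non local interaction}, Math. Z. 170 (1980).

\bibitem{hag} G. A. Hagedorn, \emph{Semiclassical quantum mechanics I. The $\hbar\to0$ limit for coherent states}, Comm. Math. Phys. 71 (1980).

\bibitem{mm} J. Mather and R. McGehee, \emph{Solutions of the collinear four body problem which become unbounded in finite time}, Lecture Notes in Physics 38, Springer, 1975.

\bibitem{merle} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990).

\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022).

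\bibitem{mxz} C. Miao, G. Xu and L. Zhao, \emph{Global well-posedness and scattering for the energy-critical, defocusing Hartree equation in $\R^{1+n}$}, arXiv:0707.3254.

\bibitem{oai} OpenAI, \emph{Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus}, preprint, September 2026, github.com/openai/math.

\bibitem{taons} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016).

\bibitem{tao} T. Tao, \emph{Finite time blowup for a supercritical defocusing nonlinear Schr\"odinger system}, Anal. PDE 11 (2018).

\end{thebibliography}

\end{document}
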